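\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\title{Picard's Problem for Hyperexponential Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that decides whether a transcendental
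hyperexponential function of two variables is a sum of partial
derivatives of rational multiples of itself. It applies in any number
of variables when an invariant of the function, its corank, is at most
one. The main step is a bound for the polar locus of the certificates.
In corank $e$ the problem reduces to Picard's problem for rational
functions of $e+1$ variables.
\end{abstract}

\maketitle

\section{Introduction}

A nonzero function $h$ of $x=(x_1,\dots,x_n)$ is \emph{hyperexponential}
if the form $\eta=dh/h=\sum\eta_i\,dx_i$ has coefficients in $k(x)$.
Throughout, $k$ is the algebraic closure in $\C$ of an explicitly given
finitely generated field. For $a\in k(x)$ we call $ah$ \emph{exact} if
\begin{equation}\label{exact}
ah\ =\ \partial_1(u_1h)+\cdots+\partial_n(u_nh)
\qquad\text{for some } u_1,\dots,u_n\in k(x).
\end{equation}
The $u_i$ are the \emph{certificates}. \emph{Picard's problem} is to
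decide exactness. We take it in the parametrized form used in creative
telescoping: given $\eta$ and $a_1,\dots,a_m\in k(x)$, compute the space
of all $c\in k^m$ for which $(c_1a_1+\cdots+c_ma_m)h$ is exact.

For $n=1$ this is done by the algorithm of Almkvist and Zeilberger
\cite{AZ}, or by Hermite reduction \cite{BCCLX}. Picard raised the
question for rational functions of several variables. Its history, and
its relation to the Griffiths--Dwork reduction, are described in
\cite[\S5]{CCW}. The discrete counterpart, a multivariate Gosper
algorithm, is Problem~9 of Chen and Kauers \cite{CK}. Combot \cite{Co}
has treated closed hyperexponential $1$-forms, whereas (\ref{exact})
concerns forms of top degree. If the polar locus of the certificates is
prescribed, then (\ref{exact}) can be decided by the $D$-module
algorithms of Oaku, Takayama and Walther \cite{OT,OTW}. The difficulty
for $n\ge2$ is that certificates may need poles along hypersurfaces where
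$h$ and $a$ are generically holomorphic. We know of no earlier method for
locating these hypersurfaces for general transcendental $h$, even for
$n=2$.

Our answer depends on one numerical invariant. Up to a constant factor,
$h$ has a computable representation
\begin{equation}\label{normal}
h\ =\ \exp(f)\,g_0^{1/N}g_1^{\lambda_1}\cdots g_r^{\lambda_r},
\end{equation}
where $f,g_0,\dots,g_r\in k(x)$, the integer $N$ is positive, and
$1,\lambda_1,\dots,\lambda_r\in k$ are linearly independent over $\Q$;
compare \cite[\S2]{Co}. To obtain it, write $\eta=df+\sum c_i\,dp_i/p_i$
and choose a basis $1/N,\lambda_1,\dots,\lambda_r$ of the group
$\Z+\sum\Z c_i$. Put
$$
\varphi=(f,g_1,\dots,g_r),\qquad
\rho=\operatorname{trdeg}_k k(f,g_1,\dots,g_r),\qquad e=n-\rho .
$$
We call $e$ the \emph{corank} of $h$. It is the dimension of the general
fiber of $\varphi$. It depends only on $h$, because $\eta$ determines
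$df$ and the $\Q$-span of the divisors of $g_1,\dots,g_r$. If $h$ is
transcendental over $k(x)$, then $e\le n-1$.

\begin{theorem}\label{main}
Let $h$ have corank at most one. For any nonzero $P\in k[x]$ one can
compute a nonzero multiple $Q$ of $P$ such that every exact $ah$ with
$a\in k[x,1/Q]$ has certificates in $k[x,1/Q]$. There is an algorithm
that solves Picard's problem for all such $h$, and in particular for all
transcendental hyperexponential functions of two variables.
\end{theorem}

In general, the transcendental factors of (\ref{normal}) add nothing to
the difficulty of the problem.

\begin{theorem}\label{reduction}
Picard's problem for hyperexponential functions of corank $e$, in any
number of variables, reduces algorithmically to Picard's problem for
rational functions of $e+1$ variables over the algebraic closure of
$k(t_1,\dots,t_\rho)$.
\end{theorem}

We do not solve the rational problem, and so we have no unconditional
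algorithm for all $h$. In corank two we give an algorithm that terminates
if the Tate conjecture for divisors holds for certain surfaces attached
to $h$ (Theorem~\ref{coranktwo}).

The polynomial $Q$ of Theorem~\ref{main} has a geometric description.
Outside $Q=0$ the map $\varphi$ should have finite fibers if $e=0$, and
should be a fibration if $e=1$. Three examples show how this works.
Let $1,\lambda,\mu$ be linearly independent over $\Q$. The function
\begin{equation}\label{exone}
(1+x)^\lambda(1+xy)^\mu\ =\
\partial_y\,\frac{(1+x)^\lambda(1+xy)^{\mu+1}}{(\mu+1)\,x}
\end{equation}
has corank zero. The new pole $x=0$ is the curve contracted by $\varphi$.
We check in \S2 that there are no certificates with poles only on
$(1+x)(1+xy)=0$.

Next take $h=\exp(f)$ with $f=x^m+y^m$. The corank is one, and $f$ is a
fibration outside $f=0$, so we may use $Q=f$. For $m=2$ the certificates
$x/2f$ and $y/2f$ show that $h$ is exact. For $m\ge3$ the form
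$\omega=(x\,dy-y\,dx)/m$ is a nonzero differential of the first kind on
the curve $f=1$, so it has a nonzero period over some cycle $\gamma$.
Integrate $h\,dx\wedge dy$ over the union of the cycles $s^{1/m}\gamma$,
with $s$ on a Hankel contour. The result is
$$
\frac{2\pi i}{\Gamma(1-2/m)}\oint_\gamma\omega\ \ne\ 0 .
$$
This excludes certificates in $k[x,y,1/f]$. By the theorem it excludes
all rational certificates.

Finally, let $h=\prod p_j^{\lambda_j}$, where the $p_j$ are affine linear
forms whose differentials span, and $1$ and the $\lambda_j$ are linearly
independent over $\Q$. Then $\varphi$ is injective and we may use
$Q=\prod p_j$. Thus additional poles produce no new integration by parts
identities among the Euler integrals of this arrangement.

The proofs begin in \S2 with a vanishing theorem for twisted de Rham
cohomology. In \S3 we use it to describe the exact classes in terms of
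the generic fiber of $\varphi$. Theorem~\ref{main} is proved in \S4,
with an application to minimal telescopers. Theorem~\ref{reduction} and
the case of corank two occupy \S5.

\section{Twisted cohomology and quasi-finite maps}

The purpose of this section is to show that, after a suitable twist,
cohomology classes of middle degree survive restriction to dense open
sets. The method is that of the generic vanishing theorem on tori of
Gabber and Loeser \cite{GL}: one combines Artin's theorem with a local
vanishing at the boundary, as in Esnault and Viehweg \cite{EV}. The
exponential factor is handled as in the theory of the Fourier transform
\cite{Ka2}. We include proofs because we need the vanishing at the given
exponents $\lambda_j$, on all subvarieties at once.

Varieties and connections are defined over $k$. Topological notions refer
to complex points, and algebraic de Rham cohomology commutes with the
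extension $k\subset\C$. A \emph{connection} is a vector bundle with an
integrable connection. For algebraic $D$-modules we follow \cite{HTT}.
In particular, direct images preserve regular holonomic complexes and
commute with the de Rham functor on them, and this functor identifies
regular holonomic modules with perverse sheaves
\cite[Chapters 6 and 7]{HTT}.

\begin{definition}
A local system on a variety $Z$ is \emph{quasi-unipotent} if, on its
pullback to any smooth curve, all eigenvalues of the local monodromies
at the punctures are roots of unity. A connection on a smooth variety is
\emph{admissible} if it has regular singularities and its local system
is quasi-unipotent.
\end{definition}

Pullbacks, duals and subquotients of admissible connections are
admissible. Let $G=\A^1\times\Gm^r$, with coordinates $s$ and
$y=(y_1,\dots,y_r)$, and put
$$
\theta\ =\ ds+\lambda_1\frac{dy_1}{y_1}+\cdots+\lambda_r\frac{dy_r}{y_r}.
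$$
If $Z$ maps to $G$ and $(M,\nabla)$ is a connection on $Z$, we write
$M^\theta$ for $(M,\nabla+\theta)$ and $H^i(Z,M^\theta)$ for its
algebraic de Rham cohomology. Let $\cL$ be the rank one local system on
$\Gm^r$ with monodromies $\exp(2\pi i\lambda_j)$.

\begin{lemma}\label{compact}
Let $y:Z\to\Gm^r$ be quasi-finite, let $\cW$ be a quasi-unipotent local
system on $Z$, and put $\cV=\cW\otimes y^*\cL$. Then $H^i_c(Z,\cV)=0$
for $i>\dim Z$.
\end{lemma}

\begin{proof}
By stratification and the long exact sequence for compact supports, we
may assume that $Z$ is smooth, affine and irreducible, of dimension $d$.
Choose a smooth compactification $\bar Z$ with simple normal crossing
boundary such that $y$ extends to $\bar y:\bar Z\to(\PP^1)^r$. Put
$Z^\circ=\bar y^{-1}(\Gm^r)$, and let $\alpha:Z\to Z^\circ$ and
$\beta:Z^\circ\to\bar Z$ be the inclusions. The set
$E=\bar Z\setminus Z^\circ$ is the union of those boundary components
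along which some $y_j$ has nonzero order.

We claim that the stalks of $R\beta_*\alpha_!\cV$ vanish on $E$. Take a
small polydisc around a point of $E$, in which the boundary is a union of
coordinate hyperplanes and $\{z_1=0\}\subset E$. It meets $Z^\circ$ in a
product $\Delta^*\times W$, where $\Delta^*$ is the punctured $z_1$-disc.
There the sheaf $\alpha_!\cV$ is pulled back from $S^1\times W$. On each
circle $S^1\times\{w\}$ it is either zero or a local system with
monodromy eigenvalues
$$
\zeta\cdot\exp\bigl(2\pi i(m_1\lambda_1+\cdots+m_r\lambda_r)\bigr).
$$
Here $\zeta$ is a root of unity and $m_j$ is the order of $y_j$ along
$z_1=0$. Some $m_j$ is nonzero, so the sum is irrational and no
eigenvalue is $1$. The cohomology of each circle therefore vanishes.
Proper base change for $S^1\times W\to W$ proves the claim.

Thus $\beta_!\alpha_!\cV=R\beta_*\alpha_!\cV$. Since $Z^\circ$ is proper
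over $\Gm^r$, we get
$$
H^i_c(Z,\cV)\ =\ H^i(Z^\circ,\alpha_!\cV)\ =\ H^i(\Gm^r,Ry_!\cV).
$$
The fibers of $y$ are finite, so $Ry_!\cV$ is a single constructible
sheaf. It is supported on an affine variety of dimension $d$. By Artin's
theorem \cite[\S4.1]{Di}, such a sheaf has no cohomology above
degree~$d$.
\end{proof}

\begin{proposition}\label{vanishing}
Let $Z$ be smooth of pure dimension $d$, let $Z\to G$ be quasi-finite,
and let $M$ be admissible on $Z$. Then $H^i(Z,M^\theta)=0$ for $i<d$.
\end{proposition}

\begin{proof}
We may work over $\C$. Let $M^\lambda$ be the twist of $M$ by
$\theta-ds$. This connection is regular, and the dual $\cV$ of its local
system has the form considered in Lemma~\ref{compact}. The direct image
$s_+M^\lambda$ is a regular holonomic complex on $\A^1$. The Verdier dual
of its de Rham complex is $K=Rs_!\cV[d]$, whose stalks are
$$
\cH^j(K)_c\ =\ H^{j+d}_c(Z_c,\cV),\qquad Z_c=s^{-1}(c).
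$$
The map $y$ is quasi-finite on each $Z_c$. We have $\dim Z_c\le d$ for
all $c$, and $\dim Z_c\le d-1$ for all but finitely many $c$. By
Lemma~\ref{compact}, $\cH^j(K)=0$ for $j>0$, and $\cH^0(K)$ has finite
support. So $K$ lies in perverse degrees $\le0$, and its dual lies in
perverse degrees $\ge0$. Hence the regular holonomic modules
$L^j=\cH^j(s_+M^\lambda)$ vanish for $j<0$.

By the projection formula, $H^{d+j}(Z,M^\theta)$ is built from the
cokernel of $\partial_s+1$ on $L^j$ and the kernel of $\partial_s+1$ on
$L^{j+1}$. These kernels are all zero. Indeed, a nonzero element of one
would generate a submodule isomorphic to the simple module
$D/D(\partial_s+1)$, which is irregular at infinity. Therefore
$H^{d+j}(Z,M^\theta)=0$ for $j<0$.
\end{proof}

\begin{proposition}\label{injective}
Let $Y$ be smooth and irreducible of dimension $\rho$, with a
quasi-finite map to $G$, and let $Y'\subset Y$ be a dense open set. Let
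$M$ and $M'$ be admissible connections on $Y$ and $Y'$. Then every
injective morphism of connections $M|_{Y'}\to M'$ induces an injection
$$
H^\rho(Y,M^\theta)\ \longrightarrow\ H^\rho(Y',M'^{\,\theta}).
$$
\end{proposition}

\begin{proof}
We can pass from $Y$ to $Y'$ in finitely many steps, each of which
removes from an open set $W$ a closed smooth subvariety $Z$ of pure
codimension $c\ge1$. The Gysin sequence, which holds for every connection
\cite[\S1.7]{HTT}, reads
$$
H^{\rho-2c}(Z,M^\theta)\longrightarrow H^\rho(W,M^\theta)
\longrightarrow H^\rho(W\setminus Z,M^\theta).
$$
As $\rho-2c<\dim Z$, the first term vanishes by
Proposition~\ref{vanishing}. So restriction from $Y$ to $Y'$ is
injective. The kernel of
$H^\rho(Y',M^\theta)\to H^\rho(Y',M'^{\,\theta})$ is a quotient of
$H^{\rho-1}(Y',(M'/M)^\theta)$, which vanishes by the same proposition.
\end{proof}

We can now justify the assertion made about the function $h$ in
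(\ref{exone}). Suppose that $h\,dx\wedge dy=d(h\sigma)$, with $\sigma$
regular on $U=\{(1+x)(1+xy)\ne0\}$. Then
$$
h\Bigl(\sigma+\frac{1+xy}{\mu+1}\,\frac{dx}{x}\Bigr)
$$
is closed. Since $\varphi$ is injective on $U\setminus\{x=0\}$,
Proposition~\ref{vanishing} shows that this form equals $d(uh)$ with $u$
regular there. But $h$ is single valued on a small circle
$|x|=\varepsilon$, $y=0$, and the integral of the form over this circle
is not zero.

\section{Fibrations and exact classes}

We return to the function (\ref{normal}), with no restriction on its
corank. Put $\eta_0=dg_0/(Ng_0)$, so that $\eta=\varphi^*\theta+\eta_0$.
A \emph{domain} for $h$ is a nonempty set $U_P=\{P\ne0\}\subset\A^n$ on
which $f$ is regular and $g_0,\dots,g_r$ are units. For a domain $U$ put
$$
H(U)\ =\ \cO(U)\Big/\sum_{i=1}^n(\partial_i+\eta_i)\,\cO(U).
$$
This is the $n$-th cohomology of $(\Omega^\bullet(U),d+\eta)$. For
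$a\in\cO(U)$, the function $ah$ is exact if and only if the class of $a$
vanishes in $H(U')$ for some domain $U'\subset U$.

\begin{definition}
A domain $U$ is \emph{fibered} if $Y=\varphi(U)$ is a smooth affine
locally closed subvariety of $G$, and $\varphi:U\to Y$ is a smooth
morphism and a topologically locally trivial fibration.
\end{definition}

Fix a transcendence basis $t=(t_1,\dots,t_\rho)$ of
$k(f,g_1,\dots,g_r)$ chosen among $f,g_1,\dots,g_r$.

\begin{lemma}\label{fibered}
Given a domain $U$, one can compute a nonzero $\delta\in k[t]$ such that
$U\cap\{\delta(t)\ne0\}$ is fibered.
\end{lemma}

\begin{proof}
Using constructive resolution of singularities \cite{BM}, compute a
smooth projective $\bar U\supset U$ with simple normal crossing boundary
on which $t$ extends to a morphism to $(\PP^1)^\rho$. Consider the
critical values of this morphism on $\bar U$ and on all intersections of
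boundary components. They lie in a proper closed subset, computable by
elimination. Choose $\delta$ vanishing on its affine part, and put
$B=\{\delta\ne0\}\subset\A^\rho$. By Ehresmann's theorem, in its version
with normal crossing boundary, $t:U\cap t^{-1}(B)\to B$ is smooth and
locally trivial.

The functions $f,g_1^{\pm1},\dots,g_r^{\pm1}$ are algebraic over $k(t)$.
Write their minimal polynomials with coefficients in $k[t]$, and multiply
$\delta$ by their leading coefficients and discriminants. Each function
then generates a finite \'etale algebra over $\cO(B)$. The ring
$A=\cO(B)[f,g_1^{\pm1},\dots,g_r^{\pm1}]$ is a quotient of the tensor
product of these algebras, and it is an integral domain containing
$\cO(B)$. So it is a direct factor, and $Y=\operatorname{Spec}A$ is finite
\'etale over $B$. It is also closed in $\{\delta\ne0\}\subset G$.

The map $t$ factors through $\varphi:U\cap t^{-1}(B)\to Y$. Since $Y\to B$
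is a connected covering, $\varphi$ is smooth, locally trivial and
surjective.
\end{proof}

Let $U$ be fibered. Denote by $F$ the function field of $Y$, and by $V$
the generic fiber of $\varphi$. This is a smooth affine variety of
dimension $e$ over $F$. The $\cO(Y)$-module
$$
M_U\ =\ \Omega^e_{U/Y}(U)\big/(d+\eta_0)\,\Omega^{e-1}_{U/Y}(U)
$$
carries the Gauss--Manin connection of $(\cO_U,d+\eta_0)$. Its generic
fiber $M_U\otimes F$ is the twisted de Rham cohomology of $V$ over $F$,
which we denote by $H^e(V,\eta_0)$.

\begin{lemma}\label{leray}
The module $M_U$ is an admissible connection, and
$$
H(U)\ =\ H^\rho(Y,M_U^\theta),
$$
compatibly with restriction to smaller fibered domains.
\end{lemma}

\begin{proof}
The module $M_U$ is the top cohomology of the $D$-module direct image of
$(\cO_U,d+\eta_0)$, so it is regular holonomic. Let $\mathcal E$ be the
local system of $d+\eta_0$. All the sheaves $R^q\varphi_*\mathcal E$ are
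locally constant, because $\varphi$ is locally trivial. Hence $M_U$ is
the regular connection with local system $R^e\varphi_*\mathcal E$.

This local system is a direct summand of the $e$-th cohomology of the
fibers of $\widetilde U\to Y$, where $\widetilde U$ is the \'etale cover
$w^N=g_0$ of $U$. Its formation commutes with pullback to curves, again
by local triviality. It is therefore quasi-unipotent by the monodromy
theorem for algebraic families \cite{De,Ka1}.

For the last assertion, use
$\Omega^n_U=\varphi^*\Omega^\rho_Y\otimes\Omega^e_{U/Y}$ and the exact
sequence
$$
0\to\varphi^*\Omega^\rho_Y\otimes\Omega^{e-1}_{U/Y}\to\Omega^{n-1}_U
\to\varphi^*\Omega^{\rho-1}_Y\otimes\Omega^e_{U/Y}\to0 .
$$
Both $U$ and $Y$ are affine. The quotient of $\Omega^n(U)$ by the image
of the first term under $d+\eta$ is $\Omega^\rho(Y)\otimes M_U$. The map
induced on the third term factors through
$\Omega^{\rho-1}(Y)\otimes M_U$, and there it equals $\nabla+\theta$ by
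the definition of the Gauss--Manin connection.
\end{proof}

Let $C_F\subset H^e(V,\eta_0)$ be the space of classes that vanish on
some dense open subset of $V$. It is the first step of the coniveau
filtration \cite{BO}. Since $C_F$ has finite dimension, it is the kernel
of restriction to a single open set, and so it is stable under the
Gauss--Manin connection. Thus $C=M_U\cap C_F$ is a subconnection
of~$M_U$. It accounts for all exact classes.

\begin{theorem}\label{kernel}
Let $U$ be fibered and $a\in\cO(U)$. Then $ah$ is exact if and only if
the class of $a$ lies in the image of
$$
H^\rho(Y,C^\theta)\ \longrightarrow\ H^\rho(Y,M_U^\theta)=H(U).
$$
In that case $ah$ has certificates in $\cO(U')$ for every fibered
$U'\subset U$ on whose generic fiber all classes of $C_F$ vanish.
\end{theorem}

\begin{proof}
Let $U'$ be as in the statement, and put $Y'=\varphi(U')$. Such domains
exist by Lemma~\ref{fibered}. The restriction map
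\begin{equation}\label{restrict}
M_U|_{Y'}\ \longrightarrow\ M_{U'}
\end{equation}
has generic kernel $C_F$. Its target is torsion free, so its kernel is
$C|_{Y'}$. In particular, classes coming from $H^\rho(Y,C^\theta)$ vanish
in $H(U')$.

Conversely, suppose that $ah$ is exact. Choose $U'$ as above, so small
that the class of $a$ vanishes in $H(U')$. By (\ref{restrict}) and
Proposition~\ref{injective}, the map
$$
H^\rho(Y,(M_U/C)^\theta)\ \longrightarrow\ H^\rho(Y',M_{U'}^\theta)=H(U')
$$
is injective. So the class of $a$ maps to zero in
$H^\rho(Y,(M_U/C)^\theta)$, and hence comes from $H^\rho(Y,C^\theta)$.
\end{proof}

\section{Computing denominators}

We now make Theorem~\ref{kernel} effective in corank at most one. First
we record what is known once the denominator has been fixed.

\begin{lemma}[\cite{OT,OTW}]\label{fixed}
For a domain $U$, the space $H(U)$ has finite dimension, and one can
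compute all linear relations among the classes of given elements
of~$\cO(U)$.
\end{lemma}

\begin{proof}
Let $U=U_Q$, and choose $\nu$ such that all $Q^\nu\eta_i$ are
polynomials. Over the Weyl algebra $D$, the module $L=\cO(U)h$ is the
localization at $Q$ of $D/\sum_iD(Q^\nu\partial_i-Q^\nu\eta_i)$. The
latter module is holonomic outside $Q=0$. So $L$ is holonomic, and the
localization algorithm \cite{OTW} gives a presentation of it. The
integration algorithm \cite{OT} then computes the finite-dimensional
space $L/\sum\partial_iL=H(U)$ and the images in it of given elements.
See also \cite[\S\S5.2, 5.5]{SST}.
\end{proof}

\begin{proposition}\label{small}
Let $U$ be a domain. Suppose that $e=0$ and $\varphi$ has finite fibers
on $U$, or that $e=1$ and $U$ is fibered. Then every exact $ah$ with
$a\in\cO(U)$ has certificates in $\cO(U)$.
\end{proposition}

\begin{proof}
If $e=0$, apply Proposition~\ref{injective} with $Y=U$ and
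$M=(\cO_U,d+\eta_0)$. It shows that $H(U)\to H(U')$ is injective for
every domain $U'\subset U$.

If $e=1$, then $V$ is a smooth curve on which $\eta_0$ is regular. If a
rational function $u$ has a pole of order $m\ge1$ at a point of $V$, then
$du+u\eta_0$ has a pole of order $m+1$ there. Hence $C_F=0$, and
Theorem~\ref{kernel} applies with $U'=U$.
\end{proof}

\begin{algorithm}\label{algo}
\emph{(Picard's problem in corank at most one)}

\noindent\emph{Input:} The form $\eta=dh/h$, a nonzero polynomial $P$,
and $a_1,\dots,a_m\in k[x,1/P]$.

\noindent\emph{Output:} A polynomial $Q$ as in Theorem~\ref{main}, and
the space of $c\in k^m$ for which $(\sum c_ja_j)h$ is exact.
\begin{enumerate}
\item Compute the representation (\ref{normal}), and select $t$ using the
Jacobian matrix of $\varphi$. Replace $P$ by a multiple such that $U_P$
is a domain.
\item If $e=0$, let $Q$ be $P$ times the numerator of
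$\det(\partial t_i/\partial x_j)$.
\item If $e=1$, compute $\delta$ by Lemma~\ref{fibered}, and let $Q$ be
$P$ times the numerator of $\delta(t(x))$.
\item Return $Q$ and the linear relations among $a_1,\dots,a_m$ in
$H(U_Q)$.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{main}]
After step (2), the map $t$ is \'etale on $U_Q$, so $\varphi$ has finite
fibers there. After step (3), the domain $U_Q$ is fibered. In both cases
Proposition~\ref{small} shows that $Q$ has the required property, and
that step (4) returns the right space. This step is effective by
Lemma~\ref{fixed}. A transcendental $h$ in two variables has $e\le1$.
\end{proof}

Once exactness is known, certificates can be found by linear algebra,
trying numerators and powers of $Q$ of increasing degree.

Step (3) can be done with elimination alone. Choose a coordinate $z$
among the $x_i$ such that $\pi=(t,z)$ has nonzero Jacobian $J$. Write the
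minimal polynomials of $x_1,\dots,x_n,1/P,1/J$ over $k(t,z)$ with
coefficients in $k[t,z]$. Let $\Delta(t,z)$ be the squarefree part of $z$
times the product of their leading coefficients. Then $\pi:U_P\to\A^n$ is
finite \'etale over $\{\Delta\ne0\}$. Let $\delta(t)$ be the product of
the leading coefficient and the discriminant of $\Delta$ with respect
to~$z$. The projection $\{\Delta\delta\ne0\}\to\{\delta\ne0\}$ is locally
trivial, and so is its composite with the covering $\pi$. After
multiplying $P$ by the numerator of $\Delta(\pi(x))$, one continues with
the second paragraph of the proof of Lemma~\ref{fibered}.

\smallskip

Suppose next that $h(\tau,x)$ is hyperexponential in $x$ and in one more
variable $\tau$. A \emph{telescoper} for $h$ is a nonzero operator
$T\in k(\tau)[\partial_\tau]$ such that $Th$ is exact with respect to
$x$. Telescopers always exist. Those computed with a prescribed polar
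locus need not have the least possible order.

\begin{corollary}
If $h(\tau,x)$ has corank at most one as a function of $x$, then one can
compute its telescoper of least order, with no restriction on the poles
of the certificates.
\end{corollary}

\begin{proof}
Write $\partial_\tau^jh=a_jh$. Since $a_{j+1}=\partial_\tau a_j+a_1a_j$,
all $a_j$ are regular on one domain. Apply Algorithm~\ref{algo} over the
algebraic closure of $k(\tau)$ to $a_0,\dots,a_m$, for $m=0,1,2,\dots$.
A relation appears eventually, by Lemma~\ref{fixed}. The first one is
unique once we set $c_m=1$, so it is defined over $k(\tau)$. Averaging
over conjugates gives certificates in $k(\tau,x)$.
\end{proof}

\section{Higher corank and the rational case}

For $e\ge2$ the space $C_F$ can be nonzero, and the remaining task is to
find an open subset of $V$ on which it vanishes. The field $F$ is finite
over $F_0=k(t)$. So we may regard $V$ as a variety over $F_0$ without
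changing its de Rham complex. Let $\widetilde V$ be the cover $w^N=g_0$
of $V$. Multiplication by $w$ identifies the complex
$(\Omega^\bullet(V),d+\eta_0)$ with a direct summand of the ordinary de
Rham complex of $\widetilde V$.

The passage from algebraic to rational functions is the classical one by
residues; compare \cite[Lemma 5.1]{CCW}. Let $z=(z_1,\dots,z_e)$, and let
$K=F_0(z)(\xi)$ be a finite extension of $F_0(z)$. Let $p(v)$ be the
minimal polynomial of $\xi$. Write $b\in K$ as $\tilde b(\xi)$, where
$\tilde b\in F_0(z)[v]$ has degree less than $\deg p$, and put
$$
R_b\ =\ \tilde b\,\frac{\partial_vp}{p}\ \in\ F_0(z,v).
$$

\begin{lemma}\label{residue}
We have $b\in\sum_i\partial_{z_i}K$ if and only if $R_b$ is exact as a
rational function of $z_1,\dots,z_e,v$.
\end{lemma}

\begin{proof}
The residue of $R_b\,dv$ at $v=\xi$ is $b$. This residue commutes with
each $\partial_{z_i}$ and vanishes on derivatives with respect to $v$.
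That proves one implication. Conversely, if $b=\sum\partial_{z_i}b_i$,
then $R_b-\sum\partial_{z_i}R_{b_i}$ has zero residue at every finite
pole in $v$. So it is the $v$-derivative of a rational function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{reduction}]
Choose coordinates $z_1,\dots,z_e$ among the $x_i$ such that $(t,z)$ has
nonzero Jacobian. Compute a fibered domain $U$ on which this Jacobian is
a unit and the inputs $a_1,\dots,a_m$ are regular.

The de Rham cohomology of a smooth affine variety is spanned by forms of
explicitly bounded degree \cite{Sch}. Applying this to $\widetilde V$, we
compute $q_1,\dots,q_l\in\cO(V)$ such that the forms $q_j\,dz$ span
$H^e(V,\eta_0)$ over $F_0$. Here $dz=dz_1\wedge\cdots\wedge dz_e$.

Let $K=k(x)(w)$, where $w$ is an $N$-th root of $g_0$. For $q\in\cO(V)$,
the class of $q\,dz$ lies in $C_F$ if and only if
\begin{equation}\label{algexact}
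qw\ =\ \sum_i\partial_{z_i}(u_iw)
\end{equation}
has a solution with $u_i\in k(x)$. The derivatives are taken with $t$
held constant. After division by $w$, this is a linear differential
equation with coefficients in $k(x)$. Taking traces shows that it is
solvable in $k(x)$ as soon as it is solvable in $K$. By
Lemma~\ref{residue}, the condition is therefore that $R_{qw}$ be exact.

Now solve Picard's problem for the rational functions
$R_{q_1w},\dots,R_{q_lw}$ over the algebraic closure of $F_0$. The
resulting space is stable under the Galois group, so its reduced echelon
basis has entries in $F_0$. Averaging certificates shows that the
corresponding combinations are exact over $F_0$. We obtain finitely many
forms $q\,dz$ whose classes span $C_F$. For each of them, find a solution
of (\ref{algexact}) by enumeration.

By Lemma~\ref{fibered}, compute a fibered domain $U'\subset U$ on which
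all these solutions are regular. Theorem~\ref{kernel} says that
$(\sum c_ja_j)h$ is exact precisely when $\sum c_ja_j$ vanishes in
$H(U')$. Lemma~\ref{fixed} completes the computation.
\end{proof}

Rational functions are hyperexponential, so the two problems, taken in
all dimensions and over all fields $k$, are equivalent. Restricting to
transcendental $h$ does not avoid the rational problem. Indeed, taking
the residue at $x_0=0$ shows that $\exp(x_0)R(x)/x_0$ is exact only if
the rational function $R$ is, and the converse is clear.

In corank two, $C_F$ is governed by divisors. Let $X_\alpha$ be smooth
projective completions of the connected components of $\widetilde V$ over
the algebraic closure of $F_0$. They are defined over a finitely
generated field, and their birational classes do not depend on the
domain. We use the following result of Poonen, Testa and van Luijk
\cite{PTvL}. In characteristic zero there is an algorithm that computes
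the geometric N\'eron--Severi group of a smooth projective variety, and
it terminates if the Tate conjecture for divisors holds for that variety.

\begin{theorem}\label{coranktwo}
There is an algorithm for Picard's problem in corank two whose output is
always correct, and which terminates whenever the surfaces $X_\alpha$
satisfy the Tate conjecture for divisors.
\end{theorem}

\begin{proof}
Start with a domain $U_P$ on which the inputs are regular. Compute the
$X_\alpha$ and their Picard numbers. Run through the nonzero multiples
$P'$ of $P$, and let $W_\alpha\subset X_\alpha$ be the open set lying
over the generic fiber of $U_{P'}$. Stop when, for each $\alpha$, the
intersection matrix of the curves in $X_\alpha\setminus W_\alpha$ has
rank equal to the Picard number. This happens eventually, since any
finite set of curves is removed by a suitable $P'$. The removed curves
then span $\operatorname{NS}(X_\alpha)\otimes\Q$.

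By the Gysin sequence, the kernel of restriction from $H^2(W_\alpha)$ to
a dense open subset is spanned by classes of curves. On $X_\alpha$ each
such class is a combination of classes of removed curves, so it vanishes
on $W_\alpha$. Hence $C_F=0$ for the generic fiber of $U_{P'}$.
Lemma~\ref{fibered} gives a fibered domain with the same generic fiber.
Now apply Theorem~\ref{kernel} and Lemma~\ref{fixed}.
\end{proof}

Under the Tate conjecture for divisors, Theorems~\ref{main}
and~\ref{coranktwo} cover all hyperexponential functions of two variables
and all transcendental ones of three. The conjecture is known for
surfaces with $p_g=0$, by the Lefschetz theorem on $(1,1)$-classes. It is
also known for surfaces birational to a K3 surface; see
\cite[\S1]{PTvL} for references. This gives further unconditional cases.

\begin{corollary}
Let $n=3$, let $g$ be a nonconstant quotient of two polynomials of degree
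at most four, and let $\lambda\in k\setminus\Q$. Then Picard's problem is
algorithmically solvable for $h=\exp(g)$ and for $h=g^\lambda$, with
arbitrary multipliers $a_j\in k(x)$.
\end{corollary}

\begin{proof}
The corank is two and we may take $N=1$. Each $X_\alpha$ is birational to
an irreducible surface of degree at most four in $\PP^3$. If that surface
is a quartic with at worst rational double points, then $X_\alpha$ is
birational to a K3 surface. Otherwise $p_g(X_\alpha)=0$ by adjunction.
\end{proof}

\end{document}
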